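\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\comp}{{\sf c}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\G}{\mathscr G}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title[Sharpness in geometric inhomogeneous random graphs]
{Sharpness and crossing probabilities in geometric inhomogeneous random graphs}
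\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:} A geometric inhomogeneous random graph joins the points of a Poisson process with a probability that depends on their distance and on the product of their heavy-tailed weights. Jacob, Kerriou, Linker and M\"orters showed that annulus crossing and escape probabilities in this graph have the same order as the corresponding probabilities for paths of at most two edges. Their theorem requires a quantitatively subcritical intensity, and an inner radius or central weight that grows polynomially with the outer radius. We remove both conditions. The main step is to prove that the phase transition is sharp: whenever a quantitatively subcritical phase exists, it is the entire subcritical phase. This holds in every dimension and without exceptional exponents. As a consequence we find the one-arm probability up to constants at every subcritical intensity.}
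\end{quote}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation}
Below the critical intensity $\lambda_c$ of a continuum percolation model all components are finite. This alone gives no rate of decay for connection probabilities. Following Gou\'er\'e~\cite{G08}, such rates are usually derived from the stronger hypothesis that large annuli are unlikely to be crossed, which defines a \emph{quantitatively subcritical phase} $\lambda<\widehat\lambda_c$. The phase transition is called \emph{sharp} if $\widehat\lambda_c=\lambda_c$. For Bernoulli percolation sharpness is due to Menshikov~\cite{Men} and Aizenman and Barsky~\cite{AB}. Meester~\cite{Mee} adapted the latter proof to show that subcritical random connection models have finite mean component size.

Less is known when the degrees are heavy-tailed. For the Poisson--Boolean model, sharpness was proved by Ahlberg et al.~\cite{ATT} in the plane, by Duminil-Copin et al.~\cite{DRT} for radii with a moment of order $5d-3$, and by Dembin and Tassion~\cite{DT} for all but countably many power laws. For marked random connection models, the theorems of Caicedo and Dickson~\cite{CD} and Chebunin and Last~\cite{CL} need expected degrees that are bounded uniformly in the mark. Caicedo and Kolesnikov~\cite{CK} allow unbounded expected degrees, but assume exponential moments. None of these results covers the \emph{geometric inhomogeneous random graph}, in which power-law weights interact through their product.

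For this graph Jacob, Jahnel and L\"uchtrath~\cite{JJL} gave a criterion for $\widehat\lambda_c>0$, and they asked whether $0<\widehat\lambda_c<\lambda_c$ is possible in the class of models they consider. Jacob, Kerriou, Linker and M\"orters~\cite{JKLM} then showed that, for $\lambda<\widehat\lambda_c$, paths of two edges determine the order of the probability of crossing an annulus with radii $r$ and $R$, provided that $r\ge R^\epsilon$. They conjectured that this proviso is unnecessary, and recorded the conjecture $\widehat\lambda_c=\lambda_c$ as open.

In this paper we prove both conjectures. The obstacle to sharpness is that a connection may hinge on one vertex of very large weight, in which case the classical differential inequalities give almost no information. We show that a growing component is very likely to meet a set through its lighter vertices before it meets it through a heavy one. This uses the finite variance of the weights, a covering lemma and the rotation invariance of the model.

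\subsection{Background and description of the model}
We use the setting of~\cite{JKLM}; the model goes back to~\cite{DHH,BKL}. Let $d\ge1$. Under $\P_\lambda$ the vertices of the graph $\G$ form a Poisson process of intensity $\lambda$ on $\R^d\times(0,1]$. Given the vertices, $(x,u)$ and $(y,v)$ are joined independently with probability
\[
\rho\big(|x-y|^d(uv)^\gamma\big),
\]
where $\rho\colon[0,\infty)\to[0,1]$ is non-increasing. The profile is either \emph{soft}, meaning that $t^\delta\rho(t)$ is bounded away from zero and infinity on $[1,\infty)$, or \emph{hard}, meaning that $\rho=1_{[0,r_0]}$ with $r_0>0$, in which case we put $\delta=\infty$. Throughout we assume
\begin{equation}\label{eq:range}
0\le\gamma<\tfrac12,\qquad 2<\delta\le\infty,\qquad(\gamma,\delta)\ne(0,\infty),
\end{equation}
with the convention $1/0=\infty$. The conditions $\gamma<\frac12$ and $\delta>2$ are necessary and sufficient for $\widehat\lambda_c>0$, see~\cite{JJL} and \cite[Lemma 3.1]{JKLM}.

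Let $B(x,r)$ be the open Euclidean ball. Paths are self-avoiding, and $\longleftrightarrow$ denotes the existence of a path. Deterministic vertices appearing in an event are added to the graph, with edges sampled as usual. The \emph{crossing} and \emph{escape probabilities} are
\[
\theta_{r,R}:=\P_\lambda\big(B(0,r)\longleftrightarrow B(0,R)^\comp\big),\qquad
\theta_{(u),R}:=\P_\lambda\big((0,u)\longleftrightarrow B(0,R)^\comp\big).
\]
We replace the letter $\theta$ by $\pi$ if the path must consist of one edge, and by $\pi^{(2)}$ if it may have at most two edges. With $\theta_r:=\theta_{r,2r}$, the critical intensities are
\[
\lambda_c:=\sup\big\{\lambda\colon\lim_{R\to\infty}\theta_{1,R}=0\big\},\qquad
\widehat\lambda_c:=\sup\big\{\lambda\colon\lim_{r\to\infty}\theta_r=0\big\}.
\]
We also need the \emph{weighted susceptibility}
\[
\chi(\lambda):=\int_0^1\int_0^1\int_{\R^d}(uv)^{-\gamma}\,\P_\lambda\big((0,u)\longleftrightarrow(x,v)\big)\de x\de u\de v .
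\]
The component of a typical vertex has mean size at most $1+\lambda\chi(\lambda)$.

\medskip
\paragraph{\textbf{Notation}}
Let $\mathcal D:=\{(u,r,R)\colon 0<u\le1,\ 2\le r\le R/2\}$. We write $f\lesssim g$ if there are $C,R_0$ such that $f\le Cg$ at all points of $\mathcal D$ with $R\ge R_0$, and $f\asymp g$ if also $g\lesssim f$. Positive constants $c,C$ may change from line to line. They depend only on $d,\gamma,\rho$ and on the intensities fixed at the start of the section.

\subsection{Main results}
Our main theorem extends \cite[Theorem 1]{JKLM} to all of $\mathcal D$ and to all subcritical intensities.

\begin{theorem}\label{thm:two}
Assume \eqref{eq:range}. For every $0<\lambda<\lambda_c$ we have
\[
\theta_{r,R}\asymp\pi^{(2)}_{r,R}\qquad\text{and}\qquad\theta_{(u),R}\asymp\pi^{(2)}_{(u),R}\qquad\text{on }\mathcal D.
\]
\end{theorem}

\begin{remark}
In \cite{JKLM} these relations are proved for $\lambda<\widehat\lambda_c$, on $\{r\ge R^\epsilon\}$ and $\{u\le R^{-\epsilon}\}$ respectively, for any $\epsilon>0$. The right-hand sides are known explicitly, see Proposition~\ref{prop:known}. Hence the formulas in Theorems 2 and 3 of \cite{JKLM} hold with $\epsilon=0$ for all $\lambda<\lambda_c$.
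\end{remark}

Most of the work goes into the next result.

\begin{theorem}[Sharpness]\label{thm:sharp}
Assume \eqref{eq:range}. For $\lambda>0$ the following are equivalent:
\begin{enumerate}
\item $\lambda<\lambda_c$;
\item $\chi(\lambda)<\infty$;
\item $\theta_r\to0$ as $r\to\infty$.
\end{enumerate}
In particular $\widehat\lambda_c=\lambda_c$.
\end{theorem}

\begin{remark}
The range of intensities in Theorem~\ref{thm:two} is optimal. Indeed, $\pi^{(2)}_{r,2r}\to0$ for every $\lambda$, while $\theta_r\not\to0$ for $\lambda\ge\lambda_c$. The condition $\delta>2$ cannot be dropped from Theorem~\ref{thm:sharp}, since $\widehat\lambda_c=0<\lambda_c$ if $1<\delta\le2$ and $\gamma<\frac12$. We do not decide whether (1) and (2) are still equivalent in that case.
\end{remark}

Finally, we determine the one-arm probability up to constants. Its logarithmic asymptotics for $\lambda<\widehat\lambda_c$ are given in \cite[Theorem 4]{JKLM}.

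\begin{theorem}[Subcritical one-arm probability]\label{thm:arm}
Assume \eqref{eq:range} and $0<\lambda<\lambda_c$. The probability that the component of a typical vertex at the origin leaves $B(0,R)$ satisfies
\[
\int_0^1\theta_{(u),R}\de u\asymp h(R),
\]
where $h$ is given in Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}\hline
Regime & $h(R)$ & $\kappa(r)$\\\hline
$\delta>1/\gamma$ & $R^{d(1-\gamma)(1-1/\gamma)}$ & $r^{d\gamma}$\\
$\delta=1/\gamma$ & $R^{d(1-\gamma)(1-\delta)}(\log R)^{1-\gamma}$ & $r^{d\gamma}(\log r)^\gamma$\\
$1/\gamma-1<\delta<1/\gamma$ & $R^{d(1-1/\gamma)(1-1/\delta)}$ & $r^{d/\delta}$\\
$\delta=1/\gamma-1$ & $R^{d(1-\delta)}\log R$ & $r^{d/\delta}$\\
$\delta<1/\gamma-1$ & $R^{d(1-\delta)}$ & $r^{d/\delta}$\\\hline
\end{tabular}
\medskip
\caption{The functions $h$ and $\kappa$, defined on $[2,\infty)$.}\label{tab}
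\end{table}

\textbf{Outline.} Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:cross} we derive the crossing and escape bounds from $\chi(\lambda)<\infty$. Section~\ref{sec:key} contains the main argument. There we assume that $\chi$ is infinite at a subcritical intensity and study connections to vertices of weight larger than $K$. A vertex of weight $K$ has such a connection with probability bounded from below (Section~\ref{sec:initial}). A geometric estimate (Section~\ref{sec:geom}) then lets us lower the starting weight, step by step, to a value independent of $K$, at a summable cost in intensity (Section~\ref{sec:boot}). This contradicts the finiteness of components. The theorems are deduced in Section~\ref{sec:proofs}.

\section{Preliminary considerations}\label{sec:prelim}

\subsection{Weights and standard tools}
From now on a vertex is written $\x=(x,w_\x)$, where $w_\x=u^{-\gamma}\ge1$ is its \emph{weight}. Put $\beta:=1/\gamma>2$. The weights have law $\mu$, with $\mu([w,\infty))=w^{-\beta}$ if $\gamma>0$, and $\mu$ the point mass at $1$ if $\gamma=0$. We write $\mathrm d\x=\mathrm dx\,\mu(\mathrm dw)$. For vertices $\x,\y$ and a set $A$ of vertices, let
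\[
\phi(\x,\y):=\rho\Big(\frac{|x-y|^d}{w_\x w_\y}\Big),\qquad \phi(A,\y):=1-\prod_{\ba\in A}\big(1-\phi(\ba,\y)\big).
\]
Let $\phi_R(\x,\y):=\phi(\x,\y)1\{|x-y|\le R\}$ and define $\phi_R(A,\y)$ accordingly. All these functions are non-decreasing in the weights.

Fix $p$ with $2<p<\beta\wedge\delta$. Then $\rho(t)\le C(t^{-2}\wedge t^{-p})$. Scaling and the second moment of $\mu$ give
\begin{equation}\label{eq:basic}
\int\phi\big((0,w),(y,v)\big)\de y=c_\rho wv,\qquad
\int_{|y|>R}\phi\big((0,w),\y\big)\de\y\le Cw^2R^{-d},
\end{equation}
where $c_\rho=\int\rho(|y|^d)\de y$. Added vertices therefore have finite degree, so for $\lambda<\lambda_c$ their components are almost surely finite.

Besides Mecke's formula~\cite{LP} we use two standard facts. They hold for any intensity bounded by a multiple of $\mathrm d\x$, and also when the vertices carry further independent marks.

\smallskip\noindent
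\emph{Markov property} (see \cite[Section 5]{CL}). If a finite set $A$ is added, the Poisson vertices with and without a neighbour in $A$ form independent Poisson processes. Their intensities are the original one multiplied by $\phi(A,\cdot)$ and $1-\phi(A,\cdot)$. By iteration, given that the component of an added vertex is the finite set $A$, the rest of the graph is the model built on the second of these processes.

\smallskip\noindent
\emph{BK inequality} (see \cite{vdB,HHLM,DH}). Add finitely many vertices. Suppose that each of the events $E_1,\dots,E_n$ asks for a path whose vertex sequence lies in a given Borel set. The probability that they are realised by paths sharing no edge and no Poisson vertex is at most $\prod_i\P(E_i)$.

\subsection{Lowering the weight of a vertex}

\begin{lemma}\label{lem:vitali}
For a finite set $A$, $1\le w'\le w$ and $0<R\le\infty$,
\[
\int\phi_R\big(A,(y,w)\big)\de y\le3^d\,\frac w{w'}\int\phi_R\big(A,(y,w')\big)\de y .
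\]
\end{lemma}

\begin{proof}
Let $V_\ba\ge0$, $\ba\in A$, be independent with $\P(V_\ba>t)=\rho(t+)$. For almost every $y$,
\begin{equation}\label{eq:balls}
\phi_R\big(A,(y,w)\big)=\P\Big(y\in\bigcup_{\ba\in A}B\big(a,R\wedge(ww_\ba V_\ba)^{1/d}\big)\Big).
\end{equation}
So the integral on the left of the claim is the mean volume of this union. By Vitali's covering lemma, some disjoint subfamily of the balls carries a fraction $3^{-d}$ of the volume. Replacing $w$ by $w'$ keeps these balls disjoint and multiplies the volume of each by at least $w'/w$.
\end{proof}

If the positions of $A$ are only locally finite, we apply the lemma to the vertices of $A$ in $B(0,L+R)$ and obtain, for finite $L$ and $R$,
\begin{equation}\label{eq:local}
\int_{B(0,L)}\phi_R\big(A,(y,w)\big)\de y\le3^d\,\frac w{w'}\int_{B(0,L+2R)}\phi\big(A,(y,w')\big)\de y .
\end{equation}

\subsection{Targets and pivotal vertices}\label{sec:targets}
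Let $\gamma>0$ and $\lambda<\lambda_c$. Fix $K\ge1$ and call a Poisson vertex a \emph{target} if its weight exceeds $K$. Let $\cT$ be the union of the components of $\G$ that contain a target. Added vertices are never used in forming $\cT$. Put
\[
X_w(y):=\phi\big(\cT,(y,w)\big),\qquad m_\lambda(w):=\E_\lambda X_w(0).
\]
Thus $m_\lambda(w)$ is the probability that $(0,w)$ is connected to a target. It is non-decreasing in $\lambda$ and $w$. Take expectations in \eqref{eq:local} with $A=\cT$, and let first $L$ and then $R$ tend to infinity. This gives
\begin{equation}\label{eq:lower}
m_\lambda(w')\ge3^{-d}\,\frac{w'}w\,m_\lambda(w)\qquad\text{for }1\le w'\le w.
\end{equation}

Let $\psi(\cT,\y):=1$ if $w_\y>K$ and $\psi(\cT,\y):=\phi(\cT,\y)$ otherwise. The \emph{overlap} of a finite set $A$ with $\cT$ is
\[
O(A,\cT):=\int\phi(A,\y)\,\psi(\cT,\y)\de\y .
\]
It is the rate at which a new vertex joins $A$ to a target. We write $\cT_A$ for the analogue of $\cT$ in the model of intensity $\lambda(1-\phi(A,\y))\de\y$. We write $A\not\sim\cT$ if no vertex of the added set $A$ has a neighbour in $\cT$, and $A\sim\cT$ otherwise.

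\begin{lemma}\label{lem:density}
For every finite $A$ and every measurable $F\ge0$,
\[
\E_\lambda\big[F(\cT);A\not\sim\cT\big]=\E_\lambda\big[F(\cT_A)\,e^{-\lambda O(A,\cT_A)}\big].
\]
\end{lemma}

\begin{proof}
Construct $\cT_A$ from the Poisson vertices that have no neighbour in $A$. Then $A\not\sim\cT$ holds if and only if no neighbour of $A$ is a target or adjacent to $\cT_A$, and in that case $\cT=\cT_A$. Given $\cT_A$, the number of such neighbours is Poisson with mean $\lambda O(A,\cT_A)$.
\end{proof}

Now add a \emph{root} $(0,k)$ with $k\le K$. Let $\cC$ be its component, and $\cC^\z$ its component after deletion of the vertex $\z$. Let $E$ be the event that $\cC$ contains a target. A Poisson vertex $\z$ is \emph{pivotal} if $E$ holds and $\cC^\z$ contains no target. By Mecke's formula the mean number of pivotal vertices is $\lambda n_\lambda$, where
\[
n_\lambda:=\E_\lambda\big[O(\cC,\cT);E^\comp\big].
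\]
Couple the intensities by letting vertices arrive at unit rate. A vertex is pivotal at the moment of its arrival only if $E$ starts to hold at that moment. Mecke's formula therefore gives the Russo bound
\begin{equation}\label{eq:russo}
\int_a^bn_\lambda\de\lambda\le m_b(k)-m_a(k).
\end{equation}
We call a vertex \emph{doubly connected} if it is joined to targets by two paths that have only this vertex in common.

\begin{lemma}\label{lem:menger}
On $E$, either the root is doubly connected, or there is a pivotal vertex $\z$ which is a target or is doubly connected outside $\cC^\z$.
\end{lemma}

\begin{proof}
If no vertex is pivotal, the root is doubly connected by Menger's theorem. Otherwise fix a path from the root to a target and let $\z$ be the last pivotal vertex on it. Suppose that $\z$ is not a target. A vertex separating $\z$ from the targets would be pivotal and would come later on the path. So $\z$ is doubly connected. The two paths avoid $\cC^\z$, because this set contains no target and $\z$ is its only outer neighbour.
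\end{proof}

\section{Crossing probabilities under finite susceptibility}\label{sec:cross}

In this section $\lambda>0$ is fixed and $\gamma=0$ is allowed.

\subsection{Statement of the bounds}
We quote the following estimates for short paths from \cite[Lemma 2.5, Proposition 3.2 and Section 3.2]{JKLM}. They hold at every intensity.

\begin{proposition}\label{prop:known}
With $h$ and $\kappa$ as in Table~\ref{tab},
\begin{gather*}
\pi^{(2)}_{(u),R}\asymp\pi_{(u),R}+\big(u^{-\gamma}h(R)\wedge1\big),\qquad
\pi^{(2)}_{r,R}\asymp\pi_{r,R}+\kappa(r)h(R),\\
\pi^{(2)}_{(1),R}\asymp\int_0^1u^{-\gamma}\pi_{(u),R}\de u\asymp h(R).
\end{gather*}
Multiplying the radii by fixed constants changes the one and two-edge probabilities by bounded factors, as long as the ratio of inner and outer radius stays bounded away from one.
\end{proposition}

If $\delta<1/\gamma-1$, the second summands in the first line are dominated by the first ones and are omitted in~\cite{JKLM}. The aim of this section is the following matching upper bound.

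\begin{proposition}\label{prop:upper}
If $\chi(\lambda)<\infty$, then on $\mathcal D$
\[
\theta_{(u),R}\lesssim\pi_{(u),R}+u^{-\gamma}h(R)\qquad\text{and}\qquad\theta_{r,R}\lesssim\pi^{(2)}_{r,R}.
\]
\end{proposition}

The proof locates one long edge on a crossing path; compare~\cite{DRT,JLO} for Boolean models. It rests on a weighted form of Hammersley's argument~\cite{Ham}. Define
\[
T_n(w,v):=\int\P_\lambda\big((0,w)\text{ and }(y,v)\text{ are joined by a path of exactly $n$ edges}\big)\de y .
\]

\begin{lemma}\label{lem:exp}
If $\chi(\lambda)<\infty$, then $T_n(w,v)\le Ce^{-cn}wv$ for all $n,w,v\ge1$.
\end{lemma}

\subsection{Proof of the bounds}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
By Mecke's formula and the BK inequality,
\[
T_{n+j}(w,v)\le\lambda\int T_n(w,t)\,T_j(t,v)\,\mu(\mathrm dt).
\]
Hence $a_n:=\lambda\int t^2\mu(\mathrm dt)\cdot\sup_{w,v}T_n(w,v)/(wv)$ is submultiplicative. As $T_1(w,v)=c_\rho wv$, it is finite and satisfies
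\[
a_{n+2}\le C\iint wv\,T_n(w,v)\,\mu(\mathrm dw)\mu(\mathrm dv).
\]
Since $\chi(\lambda)<\infty$, all components are finite, so the probability in the definition of $T_n$ tends to zero. It is bounded by the connection probability in the definition of $\chi$. Dominated convergence gives $a_n\to0$, and submultiplicativity makes the decay exponential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $\theta(w,R)$ and $\pi(w,R)$ for the escape probabilities of a vertex of weight $w$. Let $H(R):=\int v\,\pi(v,R)\,\mu(\mathrm dv)$. This function is bounded and $H\asymp h$, so the form of $h$ gives
\begin{equation}\label{eq:H}
H(R/t)\le Ct^Ch(R)\qquad\text{for }t\ge1,\ R\ge2 .
\end{equation}

\noindent$\bullet$ \emph{Escape probabilities.} Let $\theta'(w,R)$ be the probability that $(0,w)$ escapes from $B(0,R)$ along a path $\x_0,\x_1,\dots$ whose first edge is shorter than $R/2$. As $\sum_{n\ge0}(n+1)^{-2}<2$, such a path satisfies $|x_{n+1}-x_n|\ge R/(2(n+1)^2)$ for some $n\ge1$. Apply Mecke's formula to $\x_n$, then the BK inequality, Lemma~\ref{lem:exp} and \eqref{eq:H}. This gives
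\begin{equation}\label{eq:thetaprime}
\theta'(w,R)\le\lambda\sum_{n\ge1}\int T_n(w,v)\,\pi\Big(v,\frac R{2(n+1)^2}\Big)\mu(\mathrm dv)\le Cw\,h(R).
\end{equation}
The first claim follows, because
\begin{equation}\label{eq:escape}
\theta(w,R)\le\pi(w,R/2)+Cw\,h(R).
\end{equation}

\noindent$\bullet$ \emph{Annuli with $2\le r\le R/64$.} Put $j:=\lceil(\log r)^2\rceil$. Suppose that a path $\x_0,\x_1,\dots$ leads from $B(0,r)$ to $B(0,R)^\comp$, and that no edge joins $B(0,4r)$ to $B(0,R/8)^\comp$. Let $i\ge1$ be the first index with $|x_i-x_{i-1}|\ge r/j$ or $i=j$. It exists because the path leaves $B(0,2r)$. Put $\y=\x_i$. Then $|x_{i-1}|<2r$ and $|y|<R/8$, so the rest of the path leaves $B(y,R/2)$. If $|y|<4r$, the next edge is shorter than $R/4$. By Lemma~\ref{lem:exp}, a vertex of weight $v$ is the endpoint of a path of $j$ edges with probability at most $Cve^{-cj}$. Mecke's formula and the BK inequality now give
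\begin{align*}
\theta_{r,R}\le\pi_{4r,R/8}&+\lambda\int_{|y|\ge4r}\P_\lambda\big(\y\text{ has a neighbour in }B(0,2r)\big)\,\theta(w_\y,R/2)\de\y\\
&+Cr^d\int\big(\pi(v,r/j)+ve^{-cj}\big)\,\theta'(v,R/2)\,\mu(\mathrm dv).
\end{align*}

For the second term we use the representation \eqref{eq:balls}. Let $Z$ be the maximum of $w_\ba V_\ba$ over the vertices $\ba$ in $B(0,2r)$, with $\max\emptyset=0$. A point $y$ with $|y|\ge4r$ is covered only if $(|y|/2)^d\le w_\y Z$. The tail of $w_\ba V_\ba$ at $t$ is at most of order $t^{-\beta}$, $t^{-\beta}\log t$ or $t^{-\delta}$, according as $\delta>\beta$, $\delta=\beta$ or $\delta<\beta$. Hence
\[
\E Z\le\int_0^\infty\big(1\wedge Cr^d\,\P(w_\ba V_\ba>t)\big)\de t\le C\kappa(r).
\]
By \eqref{eq:escape} and \eqref{eq:H}, the second term is at most $C\kappa(r)\int v\,\theta(v,R/2)\,\mu(\mathrm dv)\le C\kappa(r)h(R)$.

By \eqref{eq:H} and \eqref{eq:thetaprime}, the third term is at most $Cr^d(j^Ch(r)+e^{-cj})h(R)$. Up to logarithmic factors, $r^dh(r)/\kappa(r)$ equals $r^{-d(\beta-2)(1-1/(\beta\wedge\delta))}$ if $\delta\ge\beta-1$, and $r^{d(2-\delta-1/\delta)}$ otherwise. Both exponents are negative, so this term is also at most $C\kappa(r)h(R)$. Proposition~\ref{prop:known} now yields $\theta_{r,R}\lesssim\pi^{(2)}_{r,R}$.

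\smallskip\noindent$\bullet$ \emph{Annuli with $R/64<r\le R/2$.} Cover $B(0,r)$ by a bounded number of balls of radius $R/128$ with centres in $B(0,r)$. By the previous case and Proposition~\ref{prop:known},
\[
\theta_{r,R}\lesssim\theta_{R/128,R/2}\lesssim\pi^{(2)}_{R/64,R}\le\pi^{(2)}_{r,R}.\qedhere
\]
\end{proof}

\section{Sharpness: The key argument}\label{sec:key}

Throughout this section $\gamma>0$, and we fix intensities
\[
0<\lambda_0<\lambda_1<\Lambda<\lambda_c .
\]
We use the notation of Section~\ref{sec:targets}. No constant depends on the target weight $K$ or on the weight $k$ of the root.

\subsection{The initial bound}\label{sec:initial}
We first apply the differential inequality of Aizenman and Barsky~\cite{AB}, with the targets in the role of their ghost field. Connections between large balls are likewise central to the treatment of the Boolean model in~\cite{DT}.

\begin{proposition}\label{prop:initial}
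If $\chi(\lambda_0)=\infty$, there is $c_*>0$ such that $m_{\lambda_1}(K)\ge c_*$ for all $K\ge1$.
\end{proposition}

\begin{proof}
Let $\cC_w$ be the component of $(0,w)$ after deletion of all targets, and put
\[
S:=\int_{w_\y>K}\phi(\cC_K,\y)\de\y .
\]
We first show that
\begin{equation}\label{eq:S}
\lambda_0\,\E_{\lambda_0}S\ge c_0:=9^{-d}(\beta-2)/\beta .
\end{equation}
Let $T^K(w,v):=\E_{\lambda_0}\int\phi(\cC_w,(y,v))\de y$. This is the integral over $y$ of the probability that $(0,w)$ and $(y,v)$ are joined by a path with no target in its interior. So $T^K$ is symmetric and non-decreasing, and $\E_{\lambda_0}S\ge K^{-\beta}T^K(K,K)$. Applying Lemma~\ref{lem:vitali} in each variable gives
\[
T^K(w,v)\le9^dK^{\beta-2}\,\E_{\lambda_0}[S]\,(w\vee K)(v\vee K).
\]
Split a path at its interior targets. By Mecke's formula and the BK inequality,
\[
\int\P_{\lambda_0}\big((0,w)\longleftrightarrow(y,v)\big)\de y
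\le\sum_{j\ge0}\lambda_0^j\int_{(K,\infty)^j}T^K(w,w_1)\cdots T^K(w_j,v)\prod_{i=1}^j\mu(\mathrm dw_i).
\]
Since $\int_K^\infty w^2\mu(\mathrm dw)=\frac\beta{\beta-2}K^{2-\beta}$, the sum is bounded by $(w\vee K)(v\vee K)$ times a geometric series of ratio $\lambda_0\E_{\lambda_0}[S]/c_0$. If \eqref{eq:S} failed, $\chi(\lambda_0)$ would be finite.

Now give the non-targets intensity $\lambda\in[\lambda_0,\lambda_1]$ and the targets intensity $t\in(0,\lambda_1]$. The root $(0,K)$ is connected to a target with probability
\[
M(\lambda,t):=\E_\lambda\big[1-e^{-tS}\big].
\]
We bound the probabilities of the alternatives in Lemma~\ref{lem:menger}.

\noindent$\bullet$ The root is doubly connected with probability at most $M^2$, by the BK inequality.

\noindent$\bullet$ If a target is pivotal, then $\cC_K$ has exactly one target neighbour. This has probability $\E_\lambda[tSe^{-tS}]=t\,\partial_tM$.

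\noindent$\bullet$ For pivotal non-targets $\z$, apply Mecke's formula and condition on $\cC^\z$. Let $q$ be the conditional probability that $\z$ is connected to a target outside $\cC^\z$. The Markov property and $w_\z\le K$ give $q\le M$, and a double connection has conditional probability at most $q^2\le Mq$. So this alternative has probability at most $M$ times the mean number of pivotal non-targets. By the argument for \eqref{eq:russo}, that mean is at most $\lambda\,\partial_\lambda M$ for almost every $\lambda$.

Altogether $M\le M^2+t\,\partial_tM+\lambda M\partial_\lambda M$ almost everywhere. In terms of $g:=\lambda M/t$ this reads $\partial_tg+g\,\partial_\lambda g\ge0$. The same inequality holds almost everywhere for $\tilde g:=g\wedge g_0$, where $g_0:=c_0\wedge(1-\lambda_0/\lambda_1)$. The function $\tilde g$ is locally Lipschitz in $t$ and non-decreasing in $\lambda$, and $\tilde g(\lambda,0+)=g_0$ by \eqref{eq:S}. Integration over $[\lambda_0,\lambda_1]\times(0,\lambda_1]$ yields
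\[
(\lambda_1-\lambda_0)\big(g_0-\tilde g(\lambda_1,\lambda_1)\big)\le\tfrac12\lambda_1g_0^2\le\tfrac12(\lambda_1-\lambda_0)g_0 .
\]
Hence $m_{\lambda_1}(K)=g(\lambda_1,\lambda_1)\ge g_0/2$.
\end{proof}

\subsection{The geometric argument}\label{sec:geom}
For the rest of Section~\ref{sec:key} let $d\ge2$. For a finite set $A$ and a vertex $\z$, define
\[
\Delta_\lambda(A,\z):=\E_\lambda\big[\phi(\cT,\z);A\not\sim\cT\big].
\]
This is the probability that $\z$ touches $\cT$ while $A$ does not. It is non-increasing in $A$, non-decreasing in $w_\z$, and at most $m_\lambda(w_\z)$. We regard it as a deterministic function, into which random sets may be substituted. The next proposition says that, with high probability, no heavy vertex of a component adds much to its chance of touching an independent copy of $\cT$.

\begin{proposition}\label{prop:geom}
There are $\eta\in(0,\frac12)$ and $k^*<\infty$ such that, for all $K\ge k\ge k^*$ and $\lambda,\lambda'\in[\lambda_1,\Lambda]$, the component $\cC$ of $(0,k)$ satisfies
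\[
\P_{\lambda'}\big(\exists\,\z\in\cC\colon w_\z>k,\ \Delta_\lambda(\cC^\z,\z)>k^{-\eta}\big)\le k^{-2\eta}.
\]
\end{proposition}

The proposition is deduced from an estimate for deterministic sets. It bounds the volume of that part of the neighbourhood of $A$ which is close to places where $\Delta_\lambda(A,\cdot)$ is large.

\begin{lemma}[Geometric argument]\label{lem:geom}
There are $c_1,C>0$ with the following property. Let $\lambda\in[\lambda_1,\Lambda]$, $0<\alpha<1$, $1\le w'\le w$ and $w^2\le c_1\alpha R^d$, and let $A$ be finite. Let $f$ be measurable with $0\le f(y)\le\phi(A,(y,w'))$. Suppose that every $y$ with $f(y)>0$ lies within distance $4dR$ of some $z$ with $\Delta_\lambda(A,(z,w))\ge\alpha$. Then
\[
\int f\le C\,\xi\,(w')^\beta+C\,\xi^{4d+2}\sup_x\int_{B(x,R)}f,\qquad\text{where }\xi:=\frac w{w'\alpha^2}.
\]
\end{lemma}

We first show how the lemma implies the proposition.

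\begin{proof}[Proof of Proposition~\ref{prop:geom}]
Let $\alpha:=k^{-\eta}$, where $\eta<p-2$ will be chosen at the end. Put $\ell(w):=w^{p/d}$. The letters $U$ and $W$ range over $\{1,2,4,\dots\}$.

\smallskip\noindent$\bullet$ \emph{The exploration.} We list the finite set $\cC$ as $\bb_1,\bb_2,\dots$, starting with the root. At step $t$ we append the neighbours of $\bb_t$ that are not yet listed, in order of their distance from the origin, and call them the \emph{children} of $\bb_t$. Let $A_t:=\{\bb_1,\dots,\bb_t\}$, which is connected. Given the earlier steps, the children of $\bb_t$ form a Poisson process of intensity
\begin{equation}\label{eq:children}
\lambda'\,\phi(\bb_t,\y)\prod_{s<t}\big(1-\phi(\bb_s,\y)\big)\de\y .
\end{equation}
Call $\bb_t$ \emph{$(W,R)$-exposed} if $\Delta_\lambda(A_t,(z,2W))>\alpha$ for some $z$ with $|z-b_t|\le3dR$. This is known before step $t$ is performed.

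Let $\Gamma(A):=\P_\lambda(A\sim\cT)$. We divide the steps into at most $3/\alpha$ \emph{epochs}, according to the value of $\lfloor2\Gamma(A_t)/\alpha\rfloor$. If $t'$ is the last step in the epoch of $t$, then
\[
\Delta_\lambda(A_t,\cdot)-\Delta_\lambda(A_{t'},\cdot)\le\Gamma(A_{t'})-\Gamma(A_t)\le\alpha/2 .
\]
We only use pairs $(W,R)$ with $W>k/2$ and $R^d\ge W^p$. For these, $(2W)^2\le c_1\alpha R^d/2$ when $k$ is large. So in each epoch we may apply Lemma~\ref{lem:geom}, with $A=A_{t'}$, $w=2W$ and $\alpha/2$ in place of $\alpha$, to functions supported within distance $R$ of the $(W,R)$-exposed vertices of the epoch.

\smallskip\noindent$\bullet$ \emph{Reduction to two kinds of edges.} Suppose that $\z\in\cC$ satisfies $w_\z>k$ and $\Delta_\lambda(\cC^\z,\z)>\alpha$. Start with $\ba=\z$, and replace $\ba$ by its parent $\bb$ as long as
\[
2\ell(w_\ba)<|a-b|\le\ell(w_\bb).
\]
Each replacement at least doubles $\ell(w_\ba)$. So we never reach the root, and we stop at a vertex $\ba$ with $w_\ba\ge w_\z$ and $|z-a|\le2\ell(w_\ba)$. Let $\bb=\bb_t$ be its parent, and let $w_\ba\in[W,2W)$ and $w_\bb\in[U,2U)$. For $s\le t$ we have $A_s\subset\cC^\z$, and therefore
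\begin{equation}\label{eq:earlier}
\Delta_\lambda\big(A_s,(z,2W)\big)>\alpha .
\end{equation}
Either $|a-b|\le2\ell(w_\ba)$, and we call the edge \emph{short}, or $|a-b|>2\ell(w_\ba)\vee\ell(w_\bb)$, and we call it \emph{long}. We bound the probability of each case by a first moment.

\smallskip\noindent$\bullet$ \emph{Short edges.} Put $R:=2\ell(2W)$. Then $|z-b|\le2R$, so $\bb$ is $(W,R)$-exposed. It has a child of weight in $[W,2W)$ within distance $R$. We estimate the mean number of such children of $(W,R)$-exposed vertices.

Let $Q$ be the set of $(W,R)$-exposed vertices of one epoch. By telescoping,
\[
\sum_{t\colon\bb_t\in Q}\phi_R(\bb_t,\y)\prod_{s<t}\big(1-\phi(\bb_s,\y)\big)\le\phi_R(Q,\y).
\]
Let $\vartheta:=1\wedge\frac{\beta-p}{8d+6}$ and $w':=2W^{1-\vartheta}$. We use \eqref{eq:children}, then Lemma~\ref{lem:vitali}, and then Lemma~\ref{lem:geom} with $f=\phi_R(Q,(\cdot,w'))\le1$. The conditional means of the steps in this epoch add up to at most
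\begin{align*}
\Lambda W^{-\beta}\int\phi_R\big(Q,(y,2W)\big)\de y
&\le CW^{\vartheta-\beta}\int f\\
&\le C\alpha^{-8d-4}\,W^{\vartheta-\beta}\big(W^{\vartheta+(1-\vartheta)\beta}+W^{(4d+2)\vartheta+p}\big)\\
&\le C\alpha^{-8d-4}\big(W^{-\vartheta(\beta-2)}+W^{-(\beta-p)/2}\big).
\end{align*}
This bound is deterministic. Summing over the epochs and over $W>k/2$, we see that the short case has probability at most $C\alpha^{-8d-5}k^{-c}$.

\smallskip\noindent$\bullet$ \emph{Long edges.} Let $R$ be the power of two with $|a-b|\in(R/2,R]$, and let $D:=R^d$. Then $|z-b|\le2R$ and
\begin{equation}\label{eq:D}
D\ge(U\vee W)^p .
\end{equation}
Partition $\R^d\times[U,2U)$ into \emph{cells} whose bases are the cubes of a grid of side length $U^{2/d}\le R$. The first listed vertex of a cell is its \emph{leader}. The leader of the cell of $\bb$ lies within distance $(2+\sqrt d)R$ of $z$, so it is $(W,R)$-exposed by \eqref{eq:earlier}.

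Fix $U,W,R$ satisfying \eqref{eq:D}. Let $N$ be the number of $(W,R)$-exposed leaders, and $N'$ the number of vertices of $\cC$ in their cells. Deleting a non-leader does not change the list up to the leader of its cell. Each cell has intensity measure at most $\Lambda U^{2-\beta}\le\Lambda$. Mecke's formula therefore gives
\[
\E N'\le(1+\Lambda)\,\E N .
\]
To bound $N$, let $Q$ be the set of $(W,R)$-exposed leaders of one epoch. Fix $c_2\in(0,1]$ with $\rho(c_2)>0$, and put $v:=U(U\wedge W)$. Let $f$ be $\rho(c_2)$ times the indicator of the union of the balls of radius $(c_2v)^{1/d}$ around the vertices of $Q$. Then $f\le\phi(Q,(\cdot,2W))$. The centres lie in distinct cubes and the radius is at most the side length, so the balls have bounded overlap. Hence
\[
\int f\ge c\,|Q|\,v\qquad\text{and}\qquad\sup_x\int_{B(x,R)}f\le CvD/U^2 .
\]
Lemma~\ref{lem:geom} with $w'=w=2W$, summed over the epochs, gives
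\[
N\le C\alpha^{-8d-5}\Big(\frac{W^\beta}v+\frac D{U^2}\Big).
\]
By \eqref{eq:children}, a vertex of weight below $2U$ has, in conditional mean, at most $CW^{-\beta}D(UW/D)^p$ children with weight in $[W,2W)$ and distance in $(R/2,R]$. Whether its leader is exposed is known before its children are revealed. So the long case occurs with the values $U,W,R$ with probability at most
\begin{align*}
C\,\E[N']\,W^{-\beta}D\Big(\frac{UW}D\Big)^p
&\le C\alpha^{-8d-5}\Big(\frac{W(U\vee W)}D+W^{2-\beta}\Big)\Big(\frac{UW}D\Big)^{p-2}\\
&\le C\alpha^{-8d-5}D^{-(p-2)^2/p},
\end{align*}
where we used \eqref{eq:D}. For each $R$ there are at most $C(\log D)^2$ pairs $(U,W)$, and $D\ge(k/2)^p$. Thus the long case also has probability at most $C\alpha^{-8d-5}k^{-c}$.

\smallskip
The exponent $c$ in these bounds does not depend on $\eta$. We conclude by choosing $\eta$ so small that $(8d+7)\eta<c$, and then $k^*$ large.
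\end{proof}

We now prove the lemma. The set $A$ cannot avoid $\cT$ if their overlap is large, so it is enough to show that $X_{w'}$ is not too small on the support of $f$. We first show this for a local average of $X_{w'}$, and then use rotation invariance to remove the average. The second step exploits the decay of the Fourier transform of the sphere, as in Bourgain's work on distances in sets of positive density~\cite{Bou}.

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Let $G:=\{A\not\sim\cT\}$ and $L:=(4d+4)R$. Let $\overline X(y)$ be the average of $X_{w'}$ over $B(y,L)$.

\smallskip\noindent$\bullet$ \emph{The local average.} We claim that
\begin{equation}\label{eq:average}
\E_\lambda\big[\overline X(y);G\big]\ge c/\xi\qquad\text{whenever }f(y)>0 .
\end{equation}
Put $I(z):=\int_{B(z,4R)}X_{w'}$ and $X^R_w(z):=\phi_R(\cT,(z,w))$, and let $s:=\frac\alpha43^{-d}\frac{w'}w|B(0,R)|$. If $I(z)\le s$ for some $z\in B(0,R)$, then \eqref{eq:local} gives $\int_{B(0,R)}X_w^R\le\frac\alpha4|B(0,R)|$. Consequently we always have
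\[
\int_{B(0,R)}X^R_w(z)\,1\{I(z)\le s\}\de z\le\tfrac\alpha4|B(0,R)| .
\]
By stationarity, $\E_\lambda[X^R_w(z);I(z)\le s]\le\alpha/4$ for every $z$. By \eqref{eq:basic} we also have $\E_\lambda[X_w(z)-X_w^R(z)]\le Cw^2R^{-d}\le\alpha/4$, if $c_1$ is small.

Now take $z$ with $|z-y|\le4dR$ and $\E_\lambda[X_w(z);G]\ge\alpha$. The last two estimates and $X_w^R\le1$ imply $\P_\lambda(G,\,I(z)>s)\ge\alpha/2$. Since $\overline X(y)\ge I(z)/|B(0,L)|$, this proves \eqref{eq:average}.

\smallskip\noindent$\bullet$ \emph{Decorrelation.} Let $Y:=X_{w'}-\overline X$, so that $|Y|\le1$. We claim that
\begin{equation}\label{eq:cov}
\big|\E_\lambda[Y(0)Y(y)]\big|\le C(R/|y|)^{1/2}.
\end{equation}
The law of the field $X_{w'}$ is invariant under isometries of $\R^d$. The field is bounded, and it is continuous in mean square because
\[
\E_\lambda|X_{w'}(y)-X_{w'}(0)|\le\lambda\int\big|\phi(\x,(y,w'))-\phi(\x,(0,w'))\big|\de\x\longrightarrow0\quad\text{as }y\to0 .
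\]
By Bochner's theorem, $\E_\lambda[X_{w'}(0)X_{w'}(y)]=\int e^{i\omega\cdot y}\varsigma(\mathrm d\omega)$ for a rotation invariant measure $\varsigma$ of mass at most one. Let $J(|\omega|)$ and $\Psi(|\omega|)$ be the Fourier transforms of the uniform distributions on the unit sphere and on the unit ball. Then
\[
\E_\lambda[Y(0)Y(y)]=\int\big(1-\Psi(L|\omega|)\big)^2J\big(|y||\omega|\big)\,\varsigma(\mathrm d\omega).
\]
We have $(1-\Psi(t))^2\le C(1\wedge t)^2\le Ct^{1/2}$. As $d\ge2$, we also have $|J(t)|\le C(1+t)^{-(d-1)/2}\le Ct^{-1/2}$. So the integrand is at most $C(L/|y|)^{1/2}$ in absolute value, uniformly in $\omega$, and \eqref{eq:cov} follows.

\smallskip\noindent$\bullet$ \emph{Conclusion.} The integral $F:=\int f$ is finite, and we may assume that it is positive. Let $\nu(\mathrm dy):=f(y)\de y/F$ and $q:=\sup_x\nu(B(x,R))$. For $N\ge1$, the pairs of points at distance at most $NR$ have $\nu\otimes\nu$-measure at most $CN^dq$. Using \eqref{eq:cov} and choosing $N=q^{-2/(2d+1)}$, we get
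\begin{equation}\label{eq:variance}
\E_\lambda\Big[\Big(\int Y\de\nu\Big)^2\Big]\le C\big(N^dq+N^{-1/2}\big)\le Cq^{1/(2d+1)} .
\end{equation}
Monotonicity in the weight gives $O(A,\cT)\ge(w')^{-\beta}\int fX_{w'}$. Lemma~\ref{lem:density} and $te^{-\lambda t}\le1/\lambda$ give $\E_\lambda[O(A,\cT);G]\le1/\lambda$. Combining these with \eqref{eq:average} and \eqref{eq:variance},
\[
\frac c\xi\le\E_\lambda\Big[\int X_{w'}\de\nu;G\Big]+\E_\lambda\Big|\int Y\de\nu\Big|\le\frac{(w')^\beta}{\lambda F}+Cq^{1/(4d+2)} .
\]
One of the two terms on the right is at least $c/(2\xi)$. Hence $F\le C\xi(w')^\beta$ or $F\le C\xi^{4d+2}qF$, which is the assertion.
\end{proof}

\subsection{The bootstrap argument}\label{sec:boot}
Let $\eta$ and $k^*$ be as in Proposition~\ref{prop:geom}. By \eqref{eq:lower}, lowering the weight of the root by a small power of $k$ costs a small power of $k$ in the connection probability. The next proposition recovers this loss by a slight increase of the intensity.

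\begin{proposition}\label{prop:boot}
Suppose that $\chi(\lambda_0)=\infty$, and let $\eps(k):=(\log k)^{-1/2}$. For all sufficiently large $k$, all $K\ge k$ and all $\lambda\in[\lambda_1,\Lambda-2\eps(k)]$,
\[
m_\lambda(k)\ge k^{-11\eta/10}\qquad\text{implies}\qquad m_{\lambda+2\eps(k)}(k)\ge k^{-\eta}.
\]
\end{proposition}

The proof compares a lower and an upper bound for the probability $m^{(2)}_\lambda$ that the component of $(0,k)$ contains at least two targets. The lower bound is a sprinkling estimate in the spirit of Duminil-Copin and Tassion~\cite{DCT}. The upper bound is a version of the Aizenman--Barsky inequality involving two intensities, and it is the place where Proposition~\ref{prop:geom} is used.

\begin{lemma}\label{lem:second}
If $k\le K$ and $0<\sigma\le\lambda\le\Lambda$, then $m^{(2)}_{\lambda+\sigma}\ge\frac\sigma\lambda\,m_\lambda(K)\,m_\lambda(k)$.
\end{lemma}

\begin{lemma}\label{lem:twolevel}
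Let $K\ge k\ge k^*$ and $\lambda_1\le\lambda<\lambda+\eps\le\Lambda$. If $m_{\lambda+\eps}(k)\le k^{-\eta}$, then
\[
m^{(2)}_\lambda\le2k^{-2\eta}+\Lambda k^{-\eps\eta/(2\Lambda)}\,n_\lambda+\Lambda k^{-\eta/4}\,n_{\lambda+\eps}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Write $m_t=m_t(k)$ and $\eps=\eps(k)$. If the implication fails, then
\[
k^{-11\eta/10}\le m_t\le k^{-\eta}\qquad\text{for all }t\in[\lambda,\lambda+2\eps].
\]
Divide $[\lambda,\lambda+\eps]$ into $\lceil\log k\rceil$ intervals of equal length $2\sigma$. On one of them, say $[s,s+2\sigma]$, we have $m_{s+2\sigma}\le e\,m_s$. Lemma~\ref{lem:second} and Proposition~\ref{prop:initial} give $m^{(2)}_t\ge c\sigma m_s$ for $t\ge s+\sigma$. Integrate the bound of Lemma~\ref{lem:twolevel} over $[s+\sigma,s+2\sigma]$ and use \eqref{eq:russo}. This yields
\[
c\,\sigma^2m_s\le2k^{-2\eta}+e\Lambda\exp\big(-\tfrac\eta{2\Lambda}\sqrt{\log k}\big)\,m_s+\Lambda k^{-5\eta/4}.
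\]
After division by $m_s\ge k^{-11\eta/10}$, the left side is at least $c(\log k)^{-3}$ and the right side is at most $C\exp(-c\sqrt{\log k})$. This is impossible for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
At intensity $\lambda$, condition on $\cC=A$, where $A$ contains a target. The union of the other components containing a target has the law of $\cT_A$. Now add vertices with intensity $\sigma$. The set $A$ becomes connected to a further target with probability at least
\[
\E_\lambda\big[1-e^{-\sigma O(A,\cT_A)}\big]\ge\frac\sigma\lambda\,\E_\lambda\big[1-e^{-\lambda O(A,\cT_A)}\big]=\frac\sigma\lambda\,\P_\lambda(A\sim\cT)\ge\frac\sigma\lambda\,m_\lambda(K).
\]
Here we used concavity, Lemma~\ref{lem:density}, and the fact that $A$ has a vertex of weight above $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twolevel}]
Let $\lambda':=\lambda+\eps$. Obtain $\G'$ from the graph $\G$ of intensity $\lambda$ by adding \emph{new} vertices with intensity $\eps$. Primed symbols refer to $\G'$. Suppose that $\cC$ contains two targets. We discard the event that the root is doubly connected in $\G'$, and the event of Proposition~\ref{prop:geom} for $\G'$. Each has probability at most $k^{-2\eta}$, the first one by the BK inequality.

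Let $\z$ be the pivotal vertex of $\G'$ provided by Lemma~\ref{lem:menger}. In $\G$ there is a path from the root to a target other than $\z$, and it must pass through $\z$. In particular $\z$ is a vertex of $\G$. Delete $\z$ from both graphs, and let $\cC,\cC',\cT,\cT',E,E'$ now refer to the resulting graphs. Then $E'$ fails, and
\begin{enumerate}
\item[(a)] $\z$ has a neighbour in $\cC$ and a neighbour in $\cT$;
\item[(b)] $\Delta_\lambda(\cC',\z)\le k^{-\eta}$;
\item[(c)] $w_\z>K$, or $\z$ is doubly connected in $\G'$ outside $\cC'$.
\end{enumerate}
For $w_\z>k$, property (b) holds because of the discarded event. For $w_\z\le k$, it follows from $\Delta_\lambda(\cC',\z)\le m_\lambda(k)$. By Mecke's formula it remains to bound
\begin{equation}\label{eq:mecke}
\lambda\int\P\big(E'\text{ fails and the added vertex $\z$ satisfies (a), (b), (c)}\big)\de\z ,
\end{equation}
where all sets are formed without $\z$. We split \eqref{eq:mecke} according to whether $O(\cC',\cT)$ exceeds $P:=\frac\eta{2\Lambda}\log k$.

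\smallskip\noindent$\bullet$ \emph{Large overlap.} Condition on the rooted graph $\G$, assuming that $E$ fails. The new vertices that are targets or adjacent to $\cT$ form a Poisson process of intensity $\eps\psi(\cT,\y)\de\y$, independent of the other new vertices. Add the others first, and let $A$ be the resulting component of the root. It is disjoint from $\cT$. The event $E'$ fails only if no new vertex of the first kind is adjacent to $A$. Given $A$, this has probability $e^{-\eps O(A,\cT)}$, and it implies $\cC'=A$. Therefore
\[
\P\big(E'\text{ fails},\ O(\cC',\cT)>P\mid\G\big)\le e^{-\eps P}.
\]
Using only (a), we see that this part of \eqref{eq:mecke} is at most
\[
\lambda e^{-\eps P}\,\E_\lambda\big[O(\cC,\cT);E^\comp\big]\le\Lambda k^{-\eps\eta/(2\Lambda)}\,n_\lambda .
\]

\noindent$\bullet$ \emph{Small overlap.} Condition on $\cC'=A$, where $A$ contains no target and $\Delta_\lambda(A,\z)\le k^{-\eta}$. By the Markov property, the old and the new vertices outside $A$ form independent Poisson processes, both thinned by $1-\phi(A,\cdot)$. So $\cT$ has the law of $\cT_A$ under $\P_\lambda$. By Lemma~\ref{lem:density}, the conditional probability that $\z$ has a neighbour in $\cT$ and $O(A,\cT)\le P$ is at most
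\[
e^{\lambda P}\,\E_\lambda\big[\phi(\cT_A,\z)\,e^{-\lambda O(A,\cT_A)}\big]=e^{\lambda P}\Delta_\lambda(A,\z)\le k^{-\eta/2}.
\]
Let $q:=\E[\psi(\cT',\z)\mid\cC'=A]$. The conditional probability of (c) is at most $q^2$. This is the BK inequality if $w_\z\le K$, and otherwise $q=1$. Hence the two events hold together with conditional probability at most
\[
k^{-\eta/2}\wedge q^2\le k^{-\eta/4}q .
\]
Independently of them, $\z$ has a neighbour in $A\supset\cC$ with probability $\phi(A,\z)$. So this part of \eqref{eq:mecke} is at most
\[
\lambda k^{-\eta/4}\,\E\Big[\int\phi(\cC',\z)\,\psi(\cT',\z)\de\z;\ E'\text{ fails}\Big]\le\Lambda k^{-\eta/4}\,n_{\lambda'}.\qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\emph{(1) implies (2).} Suppose that $\chi(\lambda_0)=\infty$ for some $\lambda_0<\lambda_c$, and fix $\lambda_0<\lambda_1<\Lambda<\lambda_c$. We derive a contradiction in each of three cases.

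\smallskip\noindent$\bullet$ \textbf{Case $\gamma>0$, $d\ge2$.} Let $a:=1-\eta/20$. Choose a large $k_0$, and define $k_j$ by $k_{j-1}=k_j^a$. Then $\eps(k_j)=a^{j/2}(\log k_0)^{-1/2}$, so we may assume that
\[
\lambda_1+2\sum_{j\ge0}\eps(k_j)\le\Lambda .
\]
Fix $J\ge1$ and take $K:=k_J$. For $0\le j\le J$ put $\lambda(j):=\lambda_1+2\sum_{j<i\le J}\eps(k_i)$. We show by downward induction that
\begin{equation}\label{eq:induction}
m_{\lambda(j)}(k_j)\ge k_j^{-11\eta/10}.
\end{equation}
For $j=J$ this follows from Proposition~\ref{prop:initial}, if $k_0$ is large. If it holds for some $j\ge1$, then Proposition~\ref{prop:boot} and \eqref{eq:lower} give
\[
m_{\lambda(j-1)}(k_{j-1})\ge3^{-d}k_j^{-\eta/20}\,m_{\lambda(j-1)}(k_j)\ge3^{-d}k_j^{-21\eta/20}\ge k_{j-1}^{-11\eta/10}.
\]
The last step holds for large $k_0$, because $\frac{11}{10}a>\frac{21}{20}$. This proves \eqref{eq:induction}.

The choice of $k_0$ does not depend on $J$. Hence, at intensity $\Lambda$, the component of $(0,k_0)$ contains a vertex of weight above $k_J$ with probability at least $k_0^{-11\eta/10}$, for every $J$. It is therefore infinite with positive probability, contradicting $\Lambda<\lambda_c$.

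\smallskip\noindent$\bullet$ \textbf{Case $\gamma>0$, $d=1$.} Call $x\in\R$ a \emph{cut point} if no edge of $\G$ joins $(-\infty,x]$ to $[x,\infty)$. At any intensity $\lambda$, the mean number of edges over the origin is
\[
\lambda^2\Big(\int w^2\mu(\mathrm dw)\Big)^2\int_0^\infty t\rho(t)\de t<\infty .
\]
So for large $n$ there is, with positive probability, no edge between $(-\infty,-n)$ and $(n,\infty)$. Independently, $[-n,n]$ contains no vertex with positive probability. By ergodicity there are almost surely cut points arbitrarily far out in both directions. In particular $\lambda_c=\infty$.

Put $r:=K^p$ and let $K\to\infty$. With probability tending to one, the neighbours of $(0,K)$ lie in $(-r,r)$, by \eqref{eq:basic}, the interval $[-2r,2r]$ contains no target, and both $[r,2r]$ and $[-2r,-r]$ contain a cut point. Thus $m_{\lambda_1}(K)\to0$, contradicting Proposition~\ref{prop:initial}.

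\smallskip\noindent$\bullet$ \textbf{Case $\gamma=0$.} For $d\ge2$ we use Meester's theorem~\cite{Mee}: a random connection model with an integrable, radial, non-increasing connection function has finite mean component size for $\lambda<\lambda_c$. This mean is $1+\lambda\chi(\lambda)$. For $d=1$, the graph can be coupled as a subgraph of the one with $\gamma=\frac14$, for which $\chi$ is finite at all intensities by the previous case.

\medskip
\emph{(2) implies (3).} Let $\mathcal L_r$ be the event that a vertex in $B(0,2r)$ has an edge longer than $r/10$. As $\rho(t)\le Ct^{-p}$ and $\mu$ has a moment of order $p$, at every intensity we have
\begin{equation}\label{eq:long}
\pi^{(2)}_{r,2r}\le\P_\lambda(\mathcal L_r)\le C\lambda^2r^{d(2-p)}\longrightarrow0 .
\end{equation}
Now apply Proposition~\ref{prop:upper}.

\medskip
\emph{(3) implies (1).} We use the renormalization inequality of~\cite{JJL}, in the form stated in \cite[Section 2.3]{JKLM}. For a constant $C_1\ge1$ depending only on $d$, it reads
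\[
\theta_r\le\P_\lambda(\mathcal L_r)+C_1\theta_{r/10}^2 .
\]
By (3) and \eqref{eq:long} there is $r_1$ such that $\theta_{r_1}<1/(2C_1)$ at intensity $\lambda$, and $\P_{\lambda+1}(\mathcal L_r)\le1/(4C_1)$ for all $r\ge r_1$. The crossing event at scale $r_1$ depends only on the vertices in $B(0,2r_1)$ and their neighbours, which have finite mean number. So $\theta_{r_1}$ is continuous in the intensity, and $\theta_{r_1}\le1/(2C_1)$ at some intensity $\lambda'\in(\lambda,\lambda+1)$. By induction, $\theta_{10^jr_1}\le1/(2C_1)$ for all $j$ at intensity $\lambda'$. Above $\lambda_c$ there is almost surely an infinite component, by ergodicity, and then $\theta_r\to1$. Hence $\lambda<\lambda'\le\lambda_c$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
The lower bounds are inclusions of events. For $\lambda<\lambda_c$, Theorem~\ref{thm:sharp} gives $\chi(\lambda)<\infty$. The upper bounds then follow from Proposition~\ref{prop:upper}, the trivial bound $\theta_{(u),R}\le1$, and Proposition~\ref{prop:known}. \qed

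\subsection{Proof of Theorem~\ref{thm:arm}}
Again $\chi(\lambda)<\infty$. Monotonicity in $u$ and Propositions~\ref{prop:known} and~\ref{prop:upper} give
\[
h(R)\asymp\pi^{(2)}_{(1),R}\le\int_0^1\theta_{(u),R}\de u\lesssim\int_0^1u^{-\gamma}\big(\pi_{(u),R}+h(R)\big)\de u\lesssim h(R),
\]
as claimed. \qed

\end{document}
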